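\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{\bfseries Notation}
\newtheorem{obs}[thm]{\bfseries Observation}
\newtheorem{rem}[thm]{\bfseries Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\fin}{\text{\upshape\pounds}}
\newcommand{\hfin}{\widehat{\fin}}

\begin{document}

\title[The 22-term equation from Abel's identity]{The 22-term equation for the
finite dilogarithm from Abel's five term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elbaz-Vincent and Gangl that the finite
dilogarithm satisfies Cathelineau's 22-term equation, as a polynomial identity in
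every characteristic $p>3$. The key observation is that Cathelineau's seven term
bracket, read modulo $(x^p,y^p)$, consists of the five dilogarithms in Abel's
identity. We also shorten the proof of the characterization of the finite
dilogarithm by its functional equations.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction and Motivation}

In a note of 1995 \cite{Kon}, Kontsevich studied the case $n=1$ of the polynomials
\[
\fin_n(T)=\sum_{k=1}^{p-1}\frac{T^k}{k^n}\pmod p ,
\]
now called \emph{finite polylogarithms}. He showed that $\fin_1$ obeys the same
four term equation as the entropy function, and he asked for functional equations
of $\fin_2$.

The answer was given by Elbaz-Vincent and Gangl \cite[Theorem 4.12]{EG1}.
Cathelineau \cite{Cat} had found a relation $J(a,b,c)$ with 22 terms for the
infinitesimal trilogarithm, and they proved that it holds for $\fin_2$ once its
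coefficients are raised to the $p$th power. They also characterized $\fin_2$ by
functional equations \cite[Theorem 4.23]{EG1}. These two theorems are the subject
of this note. (The $p$-adic method of \cite[\S6]{EG1}, which produces pointwise
congruences from a theorem of Besser \cite{Bes}, is a separate matter. We neither
use it nor reprove it.)

We know of two earlier proofs of the 22-term equation. The one in \cite[\S7]{EG1}
differentiates the 22 terms with respect to $c$ and cancels the result by repeated
use of the four term equation. It then treats the coefficients of $c^0$ and $c^p$,
the latter by means of a separately proved 3-term equation for $\fin_2$.

The second proof, announced in \cite{EG1} and given in \cite{EG2}, is the closest
to ours. The relation $J$ is built from four copies of a seven term bracket
$[[a,c]]$, and the value of $\fin_2$ on this bracket is, up to sign, a product of
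two finite logarithms. One application of the four term equation then suffices.
This \emph{product formula}, and this use of it, are due to Elbaz-Vincent and
Gangl. All the work lies in the product formula. To obtain it, they introduce a
finite double logarithm $\fin_{1,1}$, express it through $\fin_2$ by a binomial
summation, and insert the result into a shuffle relation.

Our contribution is to remove that work: \emph{the product formula is Abel's five
term identity, truncated}. Put $(a,c)=(x,1-y)$. Modulo $(x^p,y^p)$, two of the
seven terms disappear and the other five are Abel's dilogarithms, while the product
of finite logarithms is Abel's product of logarithms. The only monomials lost in
the truncation are those of degree exactly $p$ in $x$ or in $y$, and they are
recovered by putting $x=1$ and $y=1$. The whole argument fits in one picture:
\[
\boxed{\begin{array}{c}\text{Abel's identity}\\ \text{for }\Li_2\end{array}}
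\xrightarrow[\text{put }x=1,\ y=1]{\text{truncate}}
\boxed{\begin{array}{c}\text{Product}\\ \text{formula}\end{array}}
\xrightarrow[\text{equation}]{\text{four term}}
\boxed{\begin{array}{c}\text{22-term}\\ \text{equation}\end{array}}
\]
It needs no multiple polylogarithms, no binomial summation, no differentiation in
characteristic $p$ and no 3-term equation.

The general idea of truncating a power series identity and restoring the missing
coefficients afterwards is that of Mattarei and Tauraso. They used it for
Mirimanoff's one-variable congruences \cite{MT1}, and to derive the four term
equation of $\fin_1$ from the functional equation of the logarithm \cite{MT2}. To
our knowledge it has not been applied to Abel's identity or to Cathelineau's
bracket.

The note has three parts. Part 1 contains the definitions and the two standard
identities that we need, each with its proof. Part 2 states the results, and
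Part 3 proves them.

\part{Preliminary Background}

\section{The classical dilogarithm}

\begin{nota}
We write $\bar z=1-z$ throughout, and regard $\Li_n(z)=\sum_{k\geqslant1}z^k/k^n$
as a formal power series. Thus $\Li_1(z)=-\log\bar z$ and
$d\,\Li_2(z)=\Li_1(z)\,dz/z$.
\end{nota}

\begin{prop}[Abel's identity, cf.\ {\cite[\S1.5]{Lew}}]
In $\Q[[x,y]]$ one has
\begin{equation}\label{abel}
\Li_2\Big(\frac{x}{\bar y}\Big)+\Li_2\Big(\frac{y}{\bar x}\Big)
-\Li_2\Big(\frac{xy}{\bar x\,\bar y}\Big)
=\Li_2(x)+\Li_2(y)+\Li_1(x)\Li_1(y).
\end{equation}
\end{prop}

\begin{proof}
Let $u=x/\bar y$ and $v=y/\bar x$. Then $1-u=\bar x\,(1-uv)$ and
$1-v=\bar y\,(1-uv)$, so $\Li_1(u)-\Li_1(uv)=\Li_1(x)$ and
$\Li_1(v)-\Li_1(uv)=\Li_1(y)$. The differential of the left side is therefore
\[
\Li_1(x)\frac{du}{u}+\Li_1(y)\frac{dv}{v}
=\Li_1(x)\Big(\frac{dx}{x}+d\,\Li_1(y)\Big)
+\Li_1(y)\Big(\frac{dy}{y}+d\,\Li_1(x)\Big),
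\]
which is that of the right side. Both sides vanish at the origin.
\end{proof}

\section{Finite polylogarithms and Cathelineau's expression}

From now on $p>3$ is a prime, as in the theorems of \cite{EG1} on $\fin_2$, and
$\F$ is any field of characteristic $p$. We view $\fin_1$ and $\fin_2$ as elements
of $\F[T]$.

\subsection{First properties}

\begin{obs}\label{first}
\begin{enumerate}
\item We have $\fin_1(1)=\fin_2(1)=0$. Indeed, $k\mapsto1/k$ permutes
$\F_p^\times$, and $p$ divides both $\sum_{k<p}k=p(p-1)/2$ and
$\sum_{k<p}k^2=p(p-1)(2p-1)/6$.
\item The homogeneous form of the finite dilogarithm,
\[
\ell(u,v)=v^p\,\fin_2\Big(\frac uv\Big)=\sum_{k=1}^{p-1}\frac{u^kv^{p-k}}{k^2},
\]
satisfies $\ell(u,0)=0$ and $\ell(u,v)=\ell(v,u)$ (replace $k$ by $p-k$).
\end{enumerate}
\end{obs}

\begin{prop}[Kontsevich's equations, cf.\ \cite{Kon,EG1}]\label{L1}
One has $\fin_1(T)=\fin_1(\bar T)$ and
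\begin{equation}\label{four}
\fin_1(a)-\fin_1(b)+a^p\,\fin_1\Big(\frac ba\Big)
+\bar a^{\,p}\,\fin_1\Big(\frac{\bar b}{\bar a}\Big)=0 .
\end{equation}
\end{prop}

\begin{proof}
Since $\frac1p\binom pk\equiv(-1)^{k-1}/k$ for $0<k<p$, the polynomial
$H(T)=(1-T^p-\bar T^{\,p})/p\in\Z[T]$ reduces to $\fin_1$. It is symmetric in $T$
and $\bar T$. It also satisfies \eqref{four} over $\Z$, because $p$ times the left
side is then
\[
(1-a^p-\bar a^{\,p})-(1-b^p-\bar b^{\,p})+\big(a^p-b^p-(a-b)^p\big)
+\big(\bar a^{\,p}-\bar b^{\,p}-(b-a)^p\big)=0 .\qedhere
\]
\end{proof}

\subsection{The bracket and the 22 terms}
Let $K=\F(a,b,c)$, and let $K[K]$ be the $K$-vector space with basis the symbols
$[f]$, $f\in K$.

\begin{df}[\cite{Cat,EG1}]
Cathelineau's bracket is
\begin{equation}\label{bracket}
[[a,c]]=c\,[a]+a\,[c]+\bar c\,[\bar a]+\bar a\,[\bar c]
-a\Big[\frac ca\Big]-\bar a\Big[\frac{\bar c}{\bar a}\Big]
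+\bar a\,c\Big[\frac{a\,\bar c}{\bar a\,c}\Big],
\end{equation}
and his 22-term expression is
\begin{equation}\label{J}
J(a,b,c)=[[a,c]]-[[b,c]]+a\Big[\Big[\frac ba,c\Big]\Big]
+\bar a\Big[\Big[\frac{\bar b}{\bar a},c\Big]\Big].
\end{equation}
The map $\hfin_2\colon K[K]\to K$ sends $\sum r_i[f_i]$ to
$\sum r_i^p\,\fin_2(f_i)$.
\end{df}

The map $\hfin_2$ is additive, and $\hfin_2(r\xi)=r^p\,\hfin_2(\xi)$ for $r\in K$.

\begin{rem}
In \cite{EG1} the bracket is written as a combination of two auxiliary expressions
$\tau$ and $\sigma$, in which each of $[a]$ and $[c]$ occurs twice. Collecting
these terms gives \eqref{bracket}, since $(c-a+a\bar c)/\bar a=c$ and
$(a-c+c\bar a)/\bar c=a$. The 28 terms of \eqref{J} become 22 when the multiples
of $[c]$ and of $[\bar c]$ are collected.
\end{rem}

\part{The Results}

\section{Functional equations and characterization of the finite dilogarithm}

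The three statements of this section are due to Elbaz-Vincent and Gangl. Only their
proofs, given in Part 3, are new.

\subsection{Functional equations}

\begin{prop}[Product formula, cf.\ \cite{EG2}]\label{product}
In $\F[a,c]$ one has
\[
\hfin_2\big([[a,c]]\big)=-\fin_1(a)\,\fin_1(\bar c).
\]
\end{prop}

\begin{thm}[22-term equation, {\cite[Theorem 4.12]{EG1}}]\label{main}
For every field $\F$ of characteristic $p>3$, the element
$\hfin_2\big(J(a,b,c)\big)$ is the zero polynomial of $\F[a,b,c]$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The one-variable identities come out as consequences. The case $c=a$ of
Proposition \ref{product} is Mirimanoff's identity
$\fin_1(a)^2=-2a^p\fin_2(a)-2\bar a^{\,p}\fin_2(\bar a)$. The coefficient of $c^p$
gives $\fin_2(a)-\fin_2(\bar a)+\ell(-a,\bar a)=0$, which for $a=1-T$ is the
3-term equation \eqref{three} below.
\item The hypothesis $p>3$ cannot be dropped. For any odd $p$, the value of
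$\hfin_2(J)$ at $c=0$ is $(b-a)^p\,\fin_2(1)$, and $\fin_2(1)\neq0$ when $p=3$.
\end{enumerate}
\end{rem}

\subsection{Characterization}

\begin{thm}[{\cite[Theorem 4.23]{EG1}}]\label{unique}
Let $P\in\F[T]$ have degree at most $p-1$ and satisfy the 3-term and duplication
equations
\begin{gather}
P(1-T)-P(T)+T^pP\Big(1-\frac1T\Big)=0,\label{three}\\
P(T^2)=2(1+T^p)P(T)+2(1-T^p)P(-T).\label{dup}
\end{gather}
Suppose also that $h=TP'$ satisfies $h(T)=h(1-T)$. Then $P$ is a constant multiple
of $\fin_2$.
\end{thm}

\part{The Main Proofs}

\section{Proof of the 22-term equation}

\begin{proof}[Proof of Proposition \ref{product}]
Put $a=x$ and $c=\bar y$. By \eqref{bracket} and the symmetry of $\ell$, we must
show that
\begin{align*}
E(x,y)={}&\bar y^{\,p}\fin_2(x)+\bar x^{\,p}\fin_2(y)
+x^p\fin_2(\bar y)+y^p\fin_2(\bar x)\\
&-\ell(x,\bar y)-\ell(y,\bar x)+\ell(xy,\bar x\,\bar y)+\fin_1(x)\fin_1(y)
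\end{align*}
is zero. It is a symmetric polynomial in $x$ and $y$, of degree at most $p$ in each.

\smallskip\noindent
\emph{First step: $E$ lies in the ideal $(x^p,y^p)$.}
Read \eqref{abel} modulo $(x^p,y^p)$. Every argument is divisible by $x$ or by
$y$, so its $p$th power vanishes, and each series stops after $p-1$ terms. What
remains is an identity in $\Z_{(p)}[x,y]/(x^p,y^p)$, where $\bar x$ and $\bar y$
are units. Its reduction modulo $p$ is
\[
\fin_2\Big(\frac{x}{\bar y}\Big)+\fin_2\Big(\frac{y}{\bar x}\Big)
-\fin_2\Big(\frac{xy}{\bar x\,\bar y}\Big)
\equiv\fin_2(x)+\fin_2(y)+\fin_1(x)\fin_1(y)\pmod{(x^p,y^p)}.
\]
As $\bar x^{\,p}\equiv\bar y^{\,p}\equiv1$, this says exactly that $E\equiv0$.

\smallskip\noindent
\emph{Second step: $E=0$.}
By the first step and the bound on the degrees, we can write
\[
E=x^pf(y)+y^pg(x)\qquad\text{with }\deg f<p .
\]
By Observation \ref{first}, $E(1,y)=\fin_2(\bar y)-\ell(1,\bar y)=0$. Thus
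$f(y)+g(1)y^p=0$, which forces $f=0$. By symmetry, $g(x)=E(x,1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{product} to the four brackets in \eqref{J}:
\[
\hfin_2\big(J(a,b,c)\big)=-\fin_1(\bar c)
\Big(\fin_1(a)-\fin_1(b)+a^p\,\fin_1\Big(\frac ba\Big)
+\bar a^{\,p}\,\fin_1\Big(\frac{\bar b}{\bar a}\Big)\Big).
\]
The last factor is zero by \eqref{four}.
\end{proof}

\section{Proof of the characterization}

As in \cite{EG1}, we pass from $P$ to $h$. A look at the lowest term then replaces
the descending induction with binomial sums used there.

\begin{proof}[Proof of Theorem \ref{unique}]
Write $P=\sum a_kT^k$ and $h=\sum h_kT^k$, so that $h_k=ka_k$. Add \eqref{three}
to its image under $T\mapsto1-T$, and set $z=1-1/T$. This gives $P(z)=z^pP(1/z)$.
Hence $a_0=0$ and $h(z)=-z^ph(1/z)$. Together with $h(T)=h(1-T)$, this yields
\[
h(T)=-(1-T)^p\,h\Big(\frac1{1-T}\Big)=-(1-T)^p\,h\Big(\frac{T}{T-1}\Big).
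\]
The coefficient of $T^{2k}$ in \eqref{dup} gives $a_k=4a_{2k}$ for $0<2k<p$.
Therefore
\begin{equation}\label{two}
h(T)+h\Big(\frac T{T-1}\Big)\equiv0\pmod{T^p},
\qquad h_k=2h_{2k}\quad(0<2k<p).
\end{equation}
The polynomial $\fin_1$ also satisfies \eqref{two}. The second condition is clear,
and the first follows in the same way from $\fin_1(z)=-z^p\fin_1(1/z)$ and
$\fin_1(T)=\fin_1(1-T)$. So $g=h-a_1\fin_1=\sum g_kT^k$ satisfies \eqref{two}, and
$g_0=g_1=0$.

Suppose that $g\neq0$, and let $g_mT^m$ be its lowest term. The second condition
shows that $m$ is odd, so $3\leqslant m\leqslant p-2$. It also shows that
$g_{m+1}=\frac12\,g_{(m+1)/2}=0$. The coefficient of $T^{m+1}$ in
$g(T)+g\big(T/(T-1)\big)$ is then $-mg_m\neq0$. Since $m+1<p$, this contradicts the
first condition. Hence $h=a_1\fin_1$, and $P=a_1\fin_2$ because $a_0=0$.
\end{proof}

\end{document}
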